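\documentclass{elsart}
\usepackage{amssymb,amsfonts,amsmath}
\begin{document}
\begin{frontmatter}
\title{A sharp threshold for clustering stock market companies via chaotic map synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many trading days are needed to sort $N$ companies into their $K$ industrial branches without a single error. In a Gaussian factor model with unknown drifts, market exposures and volatilities, the answer is $\theta^*\ln N$ to leading order, with an explicit constant $\theta^*$. Below this length every method fails. Above it, a chaotic map lattice built from the correlation matrix in polynomial time succeeds. The result allows $K$ up to $N/\ln^2N$ if the correlation inside a branch is at most $0.95$, and up to $N^{3/4}$ at any correlation. Earlier sharp thresholds allowed $K$ of order $\ln N$ and required a common noise level. When $\ln K=o(\sqrt{\ln N})$, the couplings originally proposed for stock data already attain the threshold.
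\end{abstract}
\end{frontmatter}

\section{Introduction}

Correlations between stock returns reflect the division of a market into industrial branches \cite{mantegna,kullmann}. Basalto et al.\ \cite{basalto} extracted this division with the chaotic map clustering (CMC) algorithm \cite{angelini}. They attached a logistic map to each Dow Jones company, coupled the maps through the correlation coefficients, and observed that synchronized groups often coincide with branches. Their evidence is empirical. Since correlations drift over time, one wants to know the shortest series from which the branches can be found, and whether CMC works on a series that short.

Let $T$ be the length of the series, $\rho$ the correlation inside a branch, and $s=\rho/(1-\rho)$. Marti et al.\ \cite{marti} proved that linkage algorithms succeed once $T$ is a large multiple of $\rho^{-2}\ln N$, and asked where the boundary between success and failure lies. Bunea et al.\ \cite{bunea} found the minimax order for clustering variables. For large branches and equal volatilities it is $s^{-1}\ln N$, with unspecified constants, and their semidefinite program attains it for $K=O(\ln N)$.

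Sharp constants are known for the related problem of clustering a Gaussian mixture with a common noise level. X.~Chen and Yang \cite{chenyang} treated $K\lesssim\ln N/\ln\ln N$, and J.~Chen and Yang \cite{chenyang2} recently reached $K\le c\ln N$. In the present setting their threshold reads $T=4s^{-1}\ln N$. For many more clusters, the statistical and computational limits have been located up to constant or larger factors \cite{even,liuli,carpentier}. Romanov et al.\ \cite{romanov} showed that, for random centers and known noise, Shannon's capacity marks where most centers become as easy to estimate as from labeled data. They also suggested that decoding errors govern the difficulty of such problems.

Here we obtain the sharp threshold for recovering every label when $K$ grows as a power of $N$ and each stock has its own unknown volatility. The threshold differs from $4s^{-1}\ln N$, and it is reached in polynomial time from the correlation matrix. We also give what is, to our knowledge, the first recovery proof for CMC.

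Section \ref{cmc} describes the algorithm with two choices of couplings. Section \ref{fts} states the market model and the results, and section \ref{concl} discusses their scope. The proofs are in the appendices.

\section{Pairwise chaotic map clustering}\label{cmc}

Suppose that the logarithmic returns $y_i(t)$ of the stocks and the return $M(t)$ of the market factor are recorded on $T+2$ days. Regress each $y_i$ on a constant and on $M$. The residuals lie in a common space of dimension $T$. After normalization they are unit vectors $u_i\in\mathbb R^T$, with correlation coefficients $c_{ij}=u_i\cdot u_j$. We write $\bar u_B$ for the mean of the $u_i$ over a set $B$.

Given couplings $J_{ij}\ge0$, the maps evolve by
\begin{equation}\label{dyn}
x_i(\tau+1)=\sum_jW_{ij}f(x_j(\tau)),\qquad W_{ij}=\frac{J_{ij}}{\sum_lJ_{il}},\qquad f(x)=1-2x^2 .
\end{equation}
Each map emits the bit $1$ when $x_i(\tau)\ge0$ and $0$ otherwise. Let $I_{ij}\in[0,\ln2]$ be the mutual information of the empirical joint distribution of the bits of $i$ and $j$ over $L$ steps. The clusters at level $I$ are obtained by linking the pairs with $I_{ij}\ge I$.

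\textit{Direct couplings.} These are the couplings of \cite{basalto}, adapted there from \cite{kullmann}. With $n$ even and $c^+=\max(c,0)$, they are $J_{ii}=0$ and
\begin{equation}\label{J}
J_{ij}=1-\exp\Big\{-\frac{n-1}{n}\Big(\frac{c_{ij}^+}{a}\Big)^n\Big\},\qquad a=\frac1N\sum_i\max_{j\ne i}c_{ij}.
\end{equation}
We start the maps near the unstable fixed point $-1$, at
\begin{equation}\label{start}
x_i(0)=-1+4^{-4L}\chi_i,\qquad \chi_i=(1+u_i\cdot\omega)/2,
\end{equation}
where $\omega$ is an independent, uniformly random unit vector. The bits are recorded for $4L<\tau\le5L$.

\textit{Template couplings.} These are designed for markets with many branches. They use $K$ and four constants $c_*,\xi,p,\eta$.
\begin{itemize}
\item Call a set of stocks \emph{coherent} if its pairwise correlations are all at least $c_*$ and lie within $\xi$ of one another.
\item Let the pilot sample $\mathcal P$ consist of the first $\lfloor K\ln^2N\rfloor$ stocks. Each coherent set $B\subset\mathcal P$ of size $p$ gives a \emph{template} $\hat A_B=\bar u_B/\sqrt{1-\|\bar u_B\|^2}$.
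\item Each stock $i$ selects the template $\hat A(i)$ that maximizes $\psi(u_i,\cdot)$, where
\begin{equation}\label{psi}
\psi(u,A)=\max_{\lambda>0}\big[\ln\lambda-\tfrac12\|\lambda u-A\|^2\big].
\end{equation}
This is a Gaussian log-likelihood with the unknown scale maximized out.
\item Set $J_{ij}=1$ if $\|\hat A(i)-\hat A(j)\|\le2\eta$, including $j=i$, and $J_{ij}=0$ otherwise.
\end{itemize}
These steps involve only inner products of the $u_i$, hence only the matrix $c_{ij}$, and they take $N^{p+O(1)}$ operations. With these couplings the maps start from independent uniform points of $[-1,1]$.

\section{Application to financial time series}\label{fts}

We consider the factor model
\begin{equation}\label{model}
y_i(t)=\mu_i+\beta_iM(t)+\sigma_i\big[\sqrt s\,F_{g(i)}(t)+\varepsilon_i(t)\big].
\end{equation}
The series $M$ is given and non-constant. The parameters $\mu_i$, $\beta_i$ and $\sigma_i>0$ are arbitrary and unknown. The hidden branch factors $F_k(t)$ and the noises $\varepsilon_i(t)$ are independent standard Gaussians. The labels $g(i)$ are independent of these and of each other, and uniform on $\{1,\dots,K\}$. The task is to recover the partition into the branches $G_k=\{i:g(i)=k\}$. Two stocks of one branch have residual correlation $\rho=s/(1+s)$.

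We fix $s>0$ and let $N\to\infty$ with
\[
2\le K\le\frac N{\ln^2N},\qquad\frac{\ln K}{\ln N}\to\kappa\in[0,1],\qquad\frac T{\ln N}\to\theta\in(0,\infty).
\]
``With high probability'' (w.h.p.) means with probability tending to one. Define
\begin{equation}\label{thr}
\theta^*=\inf_{h\ge2}\ \frac{4(1-\kappa+h\kappa)}{h\ln(1+s/h)} .
\end{equation}

\begin{thm}\label{T1}
(a) If $\theta<\theta^*$, every method recovers the partition with probability tending to zero. This holds even if the method is given all the $\mu_i,\beta_i,\sigma_i$ and all the series $F_k$.

(b) Let $\theta>\theta^*$, and assume that $\rho\le0.95$ or $\kappa\le3/4$. There are constants $c_*,\xi,p,\eta$, depending only on $s,\kappa,\theta$, such that w.h.p.\ the template couplings equal $\delta_{g(i)g(j)}$ for all $i,j$. On this event, $I_{ij}\to\delta_{g(i)g(j)}\ln2$ almost surely as $L\to\infty$.
\end{thm}

For $\kappa=0$ we get $\theta^*=4/s$, in agreement with \cite{chenyang,chenyang2}. For $\kappa>0$ that value is too small, since $\theta^*\ge4(1+\kappa)/s$. Put
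\[
\Phi(q)=\tfrac12(q-1-\ln q),\qquad q_0=\frac2{2+s},\qquad\kappa_c=\frac{\Phi(q_0)}{\ln(1+s/2)-\Phi(q_0)}<1 .
\]
For $\kappa\ge\kappa_c$ the infimum in (\ref{thr}) is attained at $h=2$ (Appendix \ref{A}), and the critical length is
\begin{equation}\label{closed}
T^*\sim\frac{2\ln(NK)}{\ln(1+s/2)} .
\end{equation}
For example, $\rho=0.2$ gives $\kappa_c\approx0.03$ and $T^*\approx17\ln(NK)$. With $K=\sqrt N$ this is about $25\ln N$, against $16\ln N$ for a few branches. The additional days are needed because, among many factors, some pairs look alike by chance.

The form of (\ref{thr}) comes from coding theory. As in \cite{romanov}, one can view the factors as codewords and the stocks as noisy transmissions. Then (\ref{thr}) balances $\ln N$ against the low-rate error exponent of a typical random code \cite{barg,merhav}, and $h$ plays the role of Gallager's expurgation parameter \cite{gallager}. In our problem both the codewords and the scale of each transmission are unknown. Theorem \ref{T1} shows that neither changes the threshold.

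With fewer branches, no templates are needed.

\begin{thm}\label{T2}
Let $\theta>4/s$, and choose $L$ and even $n$ with
\[
\ln K+\ln T\ll L\ll n\ll\sqrt T .
\]
Use the direct couplings (\ref{J}). There is a constant $c>0$ such that w.h.p.\ the following hold.

(a) For every initial state in $[-1,1]^N$ and every $\tau$, any two maps of the same branch satisfy $|x_i(\tau)-x_j(\tau)|\le2^{1-\tau}+8e^{-cn}$.

(b) From the initial state (\ref{start}), $I_{ij}=\delta_{g(i)g(j)}\ln2+o(1)$ uniformly in $i,j$. Hence every fixed level $I\in(0,\ln2)$ gives exactly the branches.
\end{thm}

By Theorem \ref{T1}(a), no algorithm can lower the constant $4/s$. The choice $L\approx T^{0.3}$, $n\approx T^{0.4}$ covers all $K\le\exp[(\ln N)^{1/4}]$, which includes every power of $\ln N$. It requires no knowledge of $K$ or $\rho$, and the whole procedure costs $O(N^2T)$ operations. Part (b) also supports the rule of \cite{basalto} for cutting the dendrogram: the plateau of the cluster entropy asymptotically fills the whole range $(0,\ln2)$.

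\section{Conclusions}\label{concl}

In the model (\ref{model}), exact recovery of the branches has a sharp threshold at $\theta^*\ln N$ days, and a chaotic map lattice attains it. Above the threshold, a portfolio with one stock per cluster contains each branch factor exactly once.

The results are asymptotic, and we report no simulations. The model has Gaussian returns, an observed market factor and one level of independent, equally strong branches. In these respects it is narrower than the models of \cite{marti,bunea}, while the mixture results \cite{chenyang,chenyang2} allow arbitrary centers and dimensions.

With the template couplings, the statistical work is done in building $J_{ij}$, and the maps only read out the answer. The exponent $p$ of the running time may be large. Two questions are left open: whether $\theta^*$ is attainable when both $\rho>0.95$ and $\kappa>3/4$, and how the direct couplings perform for $\kappa>0$.

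\appendix
\section{Proof of Theorem \ref{T1}(a)}\label{A}

\textit{Notation for all the proofs.} Projecting (\ref{model}) orthogonally to the constant and to $M$ gives
\[
u_i=Z_i/\|Z_i\|,\qquad Z_i=A_{g(i)}+E_i ,
\]
with independent centers $A_k\sim\mathcal N(0,\frac sT\mathrm{Id})$ and noises $E_i\sim\mathcal N(0,\frac1T\mathrm{Id})$. Put
\[
v_k=A_k/\sqrt{1+\|A_k\|^2},\qquad R_N=1/\theta,\qquad R_K=\kappa/\theta .
\]
Thus $N=e^{TR_N+o(T)}$ and $K=e^{TR_K+o(T)}$. By binomial and $\chi^2$ tail bounds, there is a constant $C$ such that w.h.p., for all $k$ and $i$,
\begin{equation}\label{basic}
\frac N{2K}\le|G_k|\le\frac{2N}K,\qquad\|A_k\|\le C,\qquad\frac1C\le\|Z_i\|\le C .
\end{equation}
With $q=h/(h+s)$, define
\begin{equation}\label{Gamma}
\Gamma(h)=\frac h4\ln\Big(1+\frac sh\Big)-hR_K=\frac h2\big[\Phi(q)-2R_K\big]+\frac{sq}4 .
\end{equation}
If $\theta>\theta^*$, then $\Gamma(h)>R_N-R_K$ for some $h\ge2$. If $\theta<\theta^*$, then $\Gamma(h)<R_N-R_K$ for all $h\ge2$.

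The derivative $\Gamma'(h)=\Phi(q)/2-R_K$ is decreasing. So $\Gamma$ is maximal at $h=2$ whenever $\Phi(q_0)\le2R_K$. At $\theta=2(1+\kappa)/\ln(1+s/2)$, where $\Gamma(2)=R_N-R_K$, this condition reads $\kappa\ge\kappa_c$. This proves (\ref{closed}).

\textit{Reduction.} Let $\theta<\theta^*$. Reveal the parameters, the factors and the labels of the first half of the stocks. The observer then knows the $A_k$ and the $Z_i$, in dimension $T+2$. We rename this dimension $T$, which does not change $\theta$.

W.h.p.\ each branch has between $N/4K$ and $N/K$ members in each half. A correct partition then determines all the labels. Given the revealed data, the unknown labels are independent, and the best guess for each is the nearest center. It therefore suffices to show that w.h.p.\ some stock of the second half is closer to a foreign center than to its own. We condition on labels with the stated branch sizes.

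If $\kappa=0$, then $\|A_1-A_2\|^2\to2s$ in probability. Given the centers, each of the $N^{1-o(1)}$ relevant stocks of $G_1$ is closer to $A_2$ independently, with probability $e^{-Ts/4+o(T)}$. Since $R_N>s/4$, w.h.p.\ one of them is. From now on $\kappa>0$.

\textit{A tilted law.} Let $P$ be the law of independent centered Gaussians $(\alpha,\alpha',\varepsilon)$ with variances $s,s,1$. These represent one day of two factors and one noise. For $q\in[q_0,1)$, define a law $Q$ under which
\[
\frac{\alpha+\alpha'}{\sqrt2},\qquad\frac{\alpha-\alpha'}{\sqrt2},\qquad\varepsilon-\frac{\alpha'-\alpha}2
\]
are independent centered Gaussians with variances $s$, $sq$, $1$. For a subset $V$ of the three variables, let $D_V$ be the relative entropy of the $V$-marginal of $Q$ with respect to that of $P$. The Gaussian formula and the convexity of $\Phi$ give
\begin{gather*}
D_{\alpha\alpha'}=\Phi(q),\qquad D_\alpha=D_{\alpha'}=\Phi\Big(\frac{1+q}2\Big)\le\frac{\Phi(q)}2,\\
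D_{\alpha\alpha'\varepsilon}=\Phi(q)+\frac{sq}4,\qquad D_{\alpha\varepsilon}=D_\alpha+\frac{sq}4-\frac12\ln\Big(1+\frac{sq}{2(1+q)}\Big).
\end{gather*}
We claim that $q$ can be chosen so that
\begin{equation}\label{five}
\begin{gathered}
D_\alpha=D_{\alpha'}<R_K,\qquad D_{\alpha\alpha'}<2R_K,\\
D_{\alpha\varepsilon}<R_N,\qquad D_{\alpha\alpha'\varepsilon}<R_N+R_K .
\end{gathered}
\end{equation}

If $\Phi(q_0)<2R_K$, take $q=q_0$. The first line holds, and the last inequality is $\Gamma(2)<R_N-R_K$. Using $sq_0/2=1-q_0$, we find
\[
D_{\alpha\varepsilon}=\tfrac14(1-q_0)\le-\tfrac14\ln q_0=\tfrac12D_{\alpha\alpha'\varepsilon}<R_N .
\]

Otherwise there is $q'\in[q_0,1)$ with $\Phi(q')=2R_K$. By (\ref{Gamma}), $sq'/4<R_N-R_K$. Take $q$ slightly larger than $q'$. Then $\Phi(q)<2R_K$ and $sq/4<R_N-R_K$, and these two inequalities imply (\ref{five}).

\textit{Second moment.} Consider the triples $(k,l,i)$ with $k\le K/2<l$ and $i\in G_k$ in the second half. For each triple, $\sqrt T(A_k,A_l,E_i)$ has law $P^{\otimes T}$. Let $\ell_V$ be the logarithm of the density of $Q^{\otimes T}$ relative to $P^{\otimes T}$ for the $V$-marginals. Fix a small $\zeta>0$, and let $\mathcal T$ be the event that
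\begin{itemize}
\item $Z_i$ is closer to $A_l$ than to $A_k$, and
\item $\ell_V\le T(D_V+\zeta)$ for each of the five sets $V$ in (\ref{five}).
\end{itemize}
Under $Q^{\otimes T}$ the first condition has probability $1/2$ by symmetry, and the second holds w.h.p.\ by the law of large numbers. Hence the weight $w=e^{\ell_{\alpha\alpha'\varepsilon}}\mathbf 1_{\mathcal T}$ has mean $1/2-o(1)$.

Two triples either share no variable, and are then independent, or share exactly one of the five sets $V$. In the latter case their weights $w,w'$ are independent given the shared variables. Since $\mathbb E[w\mid V]\le e^{\ell_V}\mathbf 1\{\ell_V\le T(D_V+\zeta)\}$, we get
\[
\mathbb E[ww']=\mathbb E\big[\mathbb E[w\mid V]^2\big]\le e^{T(D_V+\zeta)} .
\]
The fractions of pairs of triples sharing $\alpha$, $\alpha'$, $\alpha\alpha'$, $\alpha\varepsilon$ and $\alpha\alpha'\varepsilon$ are of order at most $1/K$, $1/K$, $1/K^2$, $1/N$ and $1/(NK)$. By (\ref{five}), for small $\zeta$ the sum $X$ of all the weights satisfies $\mathrm{Var}X/(\mathbb EX)^2\to0$. Thus $X>0$ w.h.p., and a misplaced stock exists. \hfill$\Box$

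\section{Proof of Theorem \ref{T1}(b)}\label{B}

We first show that the true centers classify every stock with a margin, and then that the templates approximate all the centers. The plan of searching for centers and then decoding follows \cite{romanov}. Fix $h\ge2$ with $\Gamma(h)>R_N-R_K$.

The maximizer in (\ref{psi}) solves $\lambda^2-(u\cdot A)\lambda=1$, so it lies between $1/(1+\|A\|)$ and $1+\|A\|$. Consequently $\psi$ is Lipschitz in $A$ on the ball of radius $C+1$, with a constant $\Lambda$ independent of $T$ and $u$.

\begin{lem}\label{margin}
There is $\gamma>0$ such that w.h.p.\ $\psi(u_i,A_{g(i)})\ge\psi(u_i,A_l)+\gamma$ for all $i$ and all $l\ne g(i)$.
\end{lem}

\textit{Proof.} Suppose that (\ref{basic}) holds and the inequality fails for some $i\in G_k$ and $l\neq k$. Write the maximizer for $A_l$ as $t\|Z_i\|$, and bound $\psi(u_i,A_k)$ from below by choosing $\lambda=\|Z_i\|$. This gives $U_t\ge-\gamma$, where
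\[
U_t=\ln t-\tfrac12\|tZ_i-A_l\|^2+\tfrac12\|Z_i-A_k\|^2 .
\]
By (\ref{basic}), $t$ lies in a fixed compact subset of $(0,\infty)$, on which $U_t$ is uniformly Lipschitz in $t$. So $U_t\ge-2\gamma$ for some $t$ in a finite grid that does not depend on $N$.

For fixed $t$, a Gaussian integral gives
\[
\mathbb E\big[e^{TU_t/2}\mid A_k,A_l\big]=\Big(\frac{2t}{1+t^2}\Big)^{T/2}e^{-sY/4}\le e^{-sY/4},\qquad Y=\frac{T\|tA_k-A_l\|^2}{s(1+t^2)} .
\]
The key point is that $Y$ has the law $\chi^2_T$ for every $t$. This is why the unknown volatilities cost nothing.

Given the centers, the probability that $U_t\ge-2\gamma$ for some $i\in G_k$ is at most $\min\{1,(2N/K)e^{\gamma T-sY/4}\}$. Now use $\min(1,x)\le x^{2/h}$, average over $Y$, and sum over $k$, $l$ and the grid. The total is at most a constant times
\[
K^2\Big(\frac{2N}K\Big)^{2/h}e^{\gamma T}\Big(1+\frac sh\Big)^{-T/2}=e^{-T\left[\frac2h(\Gamma(h)-R_N+R_K)-\gamma\right]+o(T)} .
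\]
This tends to zero for small $\gamma$. \hfill$\Box$

\begin{lem}\label{templ}
For every $\eta>0$ there are constants $c_*,\xi,p$ such that w.h.p.\ every template is within $\eta$ of a center, and every center is within $\eta$ of a template.
\end{lem}

\textit{Proof. Step 1: the weakest factor.} Put $x=2R_K$ and $y=4(R_N-R_K)\ge0$. Let $q_1\in(0,1]$ solve $\Phi(q_1)=R_K$. Equivalently $q_1e^x=e^{q_1-1}$, so $q_1>e^{-1-x}$. For $q<1$ we have $\Pr(\|A_k\|^2\le sq)\le e^{-T\Phi(q)}$. Hence w.h.p.\ $\min_k\|A_k\|^2\ge sq_1-o(1)$.

We claim that $sq_1>e^x-1$. The choice of $h$ gives $\ln(1+s/h)>2x+y/h$, and therefore
\[
s>2(e^{2x}-1)+ye^{2x}.
\]
If $x\le1.2$, then $q_1>0.1$, and
\[
sq_1>2q_1(e^x+1)(e^x-1)=2(e^{q_1-1}+q_1)(e^x-1)\ge e^x-1 .
\]
If $x>1.2$, then $s>19$, that is $\rho>0.95$, so $\kappa\le3/4$ by assumption. Then $y\ge2x/3>0.8$, and $sq_1>(2.8e^{2x}-2)e^{-1-x}>e^x-1$.

We can thus fix $c_*$ with
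\begin{equation}\label{cstar}
1-e^{-2R_K}<c_*<\frac{sq_1}{1+sq_1}.
\end{equation}
For small $\xi$, w.h.p.\ all the numbers $\rho_k=\|v_k\|^2$ exceed $c_*+\xi$. Put $b_0=\lceil1/\xi\rceil\ge2$.

\textit{Step 2: regular stocks.} W.h.p.\ every branch has between $\frac12\ln^2N$ and $2\ln^2N$ members in $\mathcal P$. Condition on such labels and on centers with $\|A_k\|\le C$.

Call a pair $\{i,j\}\subset G_k\cap\mathcal P$ bad if one of $u_i\cdot u_j$, $u_i\cdot v_k$, $u_j\cdot v_k$ differs from $\rho_k$ by more than $\xi/2$. By Gaussian and $\chi^2$ tail bounds, a pair is bad with probability at most $e^{-cT}$, where $c=c(\xi)>0$. Disjoint pairs are independent. Fix an integer $d>R_K/c$. The probability that some branch contains $d$ disjoint bad pairs is at most $K(2\ln^2N)^{2d}e^{-cdT}\to0$.

In each branch remove a maximal family of disjoint bad pairs, which w.h.p.\ has fewer than $2d$ stocks. Call the remaining pilot stocks regular. No two of them form a bad pair. Expanding the square, any set $B'$ of at least $b_0$ regular stocks of $G_k$ satisfies
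\begin{equation}\label{reg}
\|\bar u_{B'}-v_k\|^2\le\frac1{|B'|}+\frac{3\xi}2\le\frac{5\xi}2 .
\end{equation}

\textit{Step 3: a coherent set meets few branches.} Let $B$ be coherent with smallest correlation $c'\ge c_*$. For any $B'\subset B$ with $|B'|\ge b_0$,
\begin{equation}\label{coh}
\|\bar u_{B'}\|^2\le c'+2\xi,\qquad u_j\cdot\bar u_{B'}\ge c'\quad\text{for all }j\in B .
\end{equation}
So each $u_j$ with $j\in B$ has cosine at least $r=c_*/\sqrt{c_*+2\xi}$ with $\bar u_{B'}$.

Now condition only on the labels. Stocks from distinct branches then have independent, uniformly distributed directions. A spherical cap of cosine $r$ has measure at most $(1-r^2)^{(T-1)/2}$. Take $b$ stocks from distinct branches and let $B'$ be the first $b_0$ of them. They are coherent with probability at most $(1-r^2)^{(b-b_0)(T-1)/2}$.

The pilot sample contains at most $e^{bR_KT+o(T)}$ such $b$-tuples. By (\ref{cstar}), $-\frac12\ln(1-r^2)>R_K$ for small $\xi$. So for a large constant $b$, w.h.p.\ every coherent subset of $\mathcal P$ meets fewer than $b$ branches.

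\textit{Step 4.} Take $p=b(b_0+2d)$. A coherent set $B\subset\mathcal P$ of size $p$ then contains a set $B'$ of $b_0$ regular stocks from a single branch $G_k$. By (\ref{coh}), applied to both $B$ and $B'$, we have $\|\bar u_B-\bar u_{B'}\|^2\le4\xi$. With (\ref{reg}) this gives $\|\bar u_B-v_k\|\le4\sqrt\xi$.

Conversely, for large $N$ every branch has $p$ regular stocks. They form a coherent set and obey (\ref{reg}).

The map $v\mapsto v/\sqrt{1-\|v\|^2}$ sends $v_k$ to $A_k$, and it is uniformly Lipschitz near the $v_k$ because $\|A_k\|\le C$. Taking $\xi$ small enough proves the lemma. \hfill$\Box$

To finish, take $\eta<\min(1,\gamma/4\Lambda)$. Every branch is nonempty, so Lemma \ref{margin} implies that distinct centers are at least $\gamma/\Lambda>4\eta$ apart. The two lemmas also show that $\hat A(i)$ lies within $\eta$ of $A_{g(i)}$, since any template near a foreign center has a lower score. Hence $J_{ij}=\delta_{g(i)g(j)}$.

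After one step of (\ref{dyn}), all the maps of a branch coincide. The $K$ common values are independent, have densities, and evolve under $f$ without interaction. Now recall the classical identity
\begin{equation}\label{conj}
f(-\cos\phi)=-\cos2\phi .
\end{equation}
If $\phi$ is uniform on $[0,\pi]$, the bits of this orbit are independent and fair, because they record whether consecutive binary digits of $\phi/\pi$ differ. The strong law of large numbers and absolute continuity give $I_{ij}\to\delta_{g(i)g(j)}\ln2$. \hfill$\Box$

\section{Proof of Theorem \ref{T2}}\label{C}

Here $\kappa=0$ and $R_N<s/4$. Since $\ln K=o(T)$, w.h.p.\ $A_k\cdot A_l=s\delta_{kl}+o(1)$, and hence $v_k\cdot v_l=\rho\delta_{kl}+o(1)$, uniformly in $k,l$. We condition on such centers and on labels obeying (\ref{basic}). Write $\bar c_{il}=u_i\cdot v_l$ and $\bar c_i=\bar c_{i,g(i)}$.

\textit{Step 1: margins.} There is $\gamma\in(0,\rho/2)$ such that w.h.p., for all $i$ and $l\ne g(i)$,
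\begin{equation}\label{marg2}
\bar c_i\ge\gamma,\qquad\bar c_{il}\le\bar c_i-\gamma,\qquad\bar c_{il}\le\rho-\gamma .
\end{equation}
There are $e^{TR_N+o(T)}$ pairs $(i,l)$, so it suffices to bound each failure probability with an exponent larger than $R_N$.

Let $k=g(i)$. The Gaussian variables $Z_i\cdot A_k$ and $Z_i\cdot(A_k-A_l)$ have mean $s+o(1)$ and variance at most $(2s+o(1))/T$. Each falls below a small $\gamma'>0$ with probability at most $e^{-T(s-\gamma')^2/4s+o(T)}$. Since $v_k=A_k/\sqrt{1+s}+o(1)$ and $\|Z_i\|\le C$, the first two inequalities follow.

For the third, let $e=A_l/\|A_l\|$ and let $Z^\perp$ be the component of $Z_i$ orthogonal to $e$. For $0<s'<s$,
\begin{align*}
\Pr\big(E_i\cdot e>\sqrt{s'}\,\|Z^\perp\|\big)&\le\mathbb E\,e^{-Ts'\|Z^\perp\|^2/2}\\
&=\exp\Big\{-\frac T2\Big[\ln(1+s')+\frac{ss'}{1+s'}\Big]+o(T)\Big\}.
\end{align*}
At $s'=s$ the bracket is at least $s$, so the exponent exceeds $R_N$ for some $s'<s$. Outside this event, $A_k\cdot e=o(1)$ and $\|Z_i\|\ge1/C$ give $u_i\cdot e\le\sqrt{s'/(1+s')}+o(1)$. This stays below $\sqrt\rho$ by a constant, which proves (\ref{marg2}).

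\textit{Step 2: averages over a branch.} For a fixed unit vector $u$ and $j\in G_l$, put $\Delta=u\cdot(u_j-v_l)$. This is a bounded function of $(u\cdot E_j,\,A_l\cdot E_j,\,\|E_j\|^2)$ that vanishes at $(0,0,1)$ and is Lipschitz near that point. Hence $\Pr(|\Delta|>z)\le C'e^{-c'Tz^2}$ for some constants $C',c'>0$. Since $n\ll\sqrt T$, it follows that $\mathbb Ee^{n|\Delta|/\gamma}=1+o(1)$.

Moreover $e^{n|\Delta|/\gamma}\le N^{o(1)}$ and $|G_l|=N^{1-o(1)}$. Hoeffding's inequality then shows that w.h.p.
\begin{equation}\label{avg}
\frac1{|G_l|}\sum_{j\in G_l}e^{n|u\cdot(u_j-v_l)|/\gamma}=1+o(1),
\end{equation}
uniformly over $l$ and over $u$ among the vectors $u_i$ and $v_k/\|v_k\|$. For $u=u_i$ we condition on $u_i$; the term $j=i$ is negligible.

In particular $u\cdot\bar u_{G_l}=u\cdot v_l+o(1)$ for all these $u$. Applying this first to the $u_i$ and then to the $v_l$ gives
\begin{equation}\label{gram}
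\bar u_{G_k}\cdot\bar u_{G_l}=\rho\delta_{kl}+o(1).
\end{equation}
The largest correlation of a stock is at least its average correlation with the rest of its branch. So (\ref{gram}) implies $a\ge\rho-\gamma/2$.

\textit{Step 3: the coupling matrix.} Write (\ref{J}) as $J_{ij}=H(w_{ij})$, with $H(w)=1-e^{-w}$ and $w_{ij}=\frac{n-1}n(c_{ij}^+/a)^n$. Let $\bar J_i$ be the value obtained by replacing $c_{ij}$ with $\bar c_i$, and put $\Delta_{ij}=c_{ij}-\bar c_{i,g(j)}$.

The function $H$ is increasing and concave, with $H(0)=0$. So for $j\ne i$ in the branch of $i$,
\[
|J_{ij}/\bar J_i-1|\le|(c_{ij}^+/\bar c_i)^n-1|\le e^{n|\Delta_{ij}|/\gamma}-1 .
\]
For $j$ in another branch, put $m_i=\min(a,\bar c_i)\in[\gamma,1]$. By (\ref{marg2}), $\bar c_{i,g(j)}\le m_i-\gamma/2$. Using $\frac12\min(1,w)\le H(w)\le w$, we get
\[
J_{ij}/\bar J_i\le2(c_{ij}^+/m_i)^n\le2e^{-n\gamma/2}e^{n|\Delta_{ij}|/\gamma}.
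\]
Sum these bounds with (\ref{avg}), and use $\ln K\ll n$. For every $i\in G_k$,
\begin{equation}\label{W}
\sum_j\Big|W_{ij}-\frac{\mathbf 1\{j\in G_k\}}{|G_k|}\Big|\le\nu=o(1),\qquad\sum_{j\notin G_k}W_{ij}\le\delta=e^{-n\gamma/3}.
\end{equation}

\textit{Step 4: synchronization.} We use a standard contraction argument of Dobrushin type; see \cite{medvedev} for a spectral criterion for synchronization. Let $\mathrm{osc}(x)$ be the largest difference between two entries of $x$ in the same branch. If all the entries lie in an interval of length $\Omega$, then (\ref{W}) gives
\begin{equation}\label{osc}
\mathrm{osc}(Wx)\le2\nu\,\mathrm{osc}(x)+2\delta\Omega .
\end{equation}
Since $|f'|\le4$, we obtain $\mathrm{osc}(x(\tau+1))\le8\nu\,\mathrm{osc}(x(\tau))+4\delta$. For large $N$ we have $8\nu\le1/2$, and part (a) follows.

\textit{Step 5: each branch follows a free orbit.} Put $z=1+x$, so that $z(\tau+1)=W(4z-2z^2)(\tau)$, with the square taken entrywise. From (\ref{start}), $0\le z_i(\tau)\le4^{\tau-4L}$. The rescaled state $\tilde z(\tau)=4^{4L-\tau}z(\tau)\in[0,1]^N$ obeys
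\[
\tilde z(\tau+1)=W\big[\tilde z(\tau)-\tfrac12\,4^{\tau-4L}\tilde z(\tau)^2\big].
\]
Therefore $\|\tilde z(2L)-W^{2L}\chi\|_\infty\le4^{-2L}$. This early stage is in effect a power iteration, as in \cite{lin}. By (\ref{osc}), $\mathrm{osc}(W^{2L}\chi)\le4^{-2L}+4\delta$.

Choose a stock $i_k$ in each branch, and set
\[
X_k=(W^{2L}\chi)_{i_k},\qquad\phi_k=\sqrt{2X_k},\qquad d_k(\tau)=1-\cos(2^{\tau-4L}\phi_k).
\]
By (\ref{conj}), $d_k$ is an orbit of $z\mapsto4z-2z^2$. It satisfies $0\le d_k(\tau)\le4^{\tau-4L}$ and $|4^{2L}d_k(2L)-X_k|\le4^{-2L}$. Define the rescaled error
\[
\mathcal E(\tau)=4^{4L-\tau}\max_i|z_i(\tau)-d_{g(i)}(\tau)| .
\]
The estimates above give $\mathcal E(2L)\le3\cdot4^{-2L}+4\delta$. One step multiplies the unscaled error by at most $4$, and the foreign branches add at most $4^{\tau+1-4L}\delta$. Thus $\mathcal E(\tau+1)\le\mathcal E(\tau)+\delta$. Since $L\ll n$, for large $N$ we have
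\begin{equation}\label{shadow}
\big|x_i(4L+j)+\cos(2^j\phi_{g(i)})\big|\le4^{1-L},\qquad1\le j\le L .
\end{equation}

\textit{Step 6: the bits.} We have $X_k=(1+\tilde u_k\cdot\omega)/2$, where $\tilde u_k=\sum_j(W^{2L})_{i_kj}u_j$. By (\ref{W}), row $i_k$ of $W^{2L}$ is within $\nu+4L\delta=o(1)$, in $\ell^1$, of the uniform distribution on $G_k$. So (\ref{gram}) gives $\tilde u_k\cdot\tilde u_l=\rho\delta_{kl}+o(1)$.

The projection of $\omega$ on a plane has density $O(T)$. Hence, given the data, each pair $(\phi_k,\phi_l)$ with $k\ne l$ has density $O(T)$ on $[0,\pi]^2$. We may therefore compute probabilities as if the two angles were independent and uniform, at the price of a factor $O(T)$.

The probability that $|\cos(2^j\phi_k)|\le4^{1-L}$ for some $k$ and some $1\le j\le L$ is $O(TKL4^{-L})\to0$. Outside this event, (\ref{shadow}) shows that every map emits exactly the bits of the free orbit of its branch.

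For independent uniform angles these bits are independent and fair. By Hoeffding's inequality, the probability that some pair of branches has a joint bit frequency farther than $\zeta$ from $1/4$ is $O(TK^2e^{-2L\zeta^2})$. Since $L\gg\ln K+\ln T$, this tends to zero for a suitable $\zeta\to0$. So w.h.p.\ $I_{ij}=o(1)$ between branches and $I_{ij}=\ln2-o(1)$ within each branch, uniformly. \hfill$\Box$

\end{document}
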